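# Stackelberg–Pareto synthesis: co-Büchi hardness and optimal dependence on the number of objectives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruyère, Raskin and Tamines proved that Stackelberg–Pareto synthesis is NEXPTIME-complete and fixed-parameter tractable for reachability and parity objectives. We strengthen both results.

- The problem is NEXPTIME-complete already for co-Büchi objectives. This closes the gap between NP and NEXPTIME left in the journal version of their work.
- With t follower objectives and a fixed number of priorities, it can be solved in time $(3+o(1))^N n^{O(1)}$, where $N\sim 2^t/\sqrt{2\pi t}$. The exponent is optimal up to a constant factor unless FPT = W[P].
- With unbounded priorities, it is NP-complete for $t=1$ and PSPACE-complete for every fixed $t\ge2$.

## 1. Introduction

### The problem

An arena is a finite directed graph with $n$ vertices and an initial vertex $v_0$. Every vertex has a successor and belongs to the *leader* or to the *follower*. A play is an infinite path from $v_0$. The leader has an objective $\Omega_0$, and the follower has objectives $\Omega_1,\dots,\Omega_t$, where $t\ge1$.

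A play $\rho$ is *won* if $\rho\in\Omega_0$, and *lost* otherwise. Its *payoff* is $\mathrm{pay}(\rho)=\{i\in[t]:\rho\in\Omega_i\}$. A play $\rho'$ *dominates* $\rho$ if $\mathrm{pay}(\rho)\subsetneq\mathrm{pay}(\rho')$.

Strategies are deterministic and may depend on the whole history. A $\sigma$-play is a play consistent with the leader strategy $\sigma$. We call $\sigma$ a *solution* if every $\sigma$-play with Pareto-optimal payoff is won. Equivalently:

> every lost $\sigma$-play is dominated by some $\sigma$-play.

The *Stackelberg–Pareto synthesis problem* (SPS) asks whether a solution exists.

Reachability, safety, Büchi and co-Büchi objectives require a given set of vertices to be visited at least once, never, infinitely often and finitely often, respectively. A parity objective requires the least priority seen infinitely often to be even. Thus Büchi is parity with priorities $\{0,1\}$, and co-Büchi is parity with priorities $\{1,2\}$.

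Throughout, put
$$N=N(t)=\binom{t-1}{\lfloor (t-1)/2\rfloor}\sim\frac{2^t}{\sqrt{2\pi t}}.$$
Pascal's rule gives $\binom tk\le N(t+1)\le 2N(t)$ for all $k$.

### Best previous results

Bruyère, Raskin and Tamines [1] proved that SPS is NEXPTIME-complete for reachability and parity objectives. Their parity reduction uses the three priorities 1, 2, 3 and an unbounded number of objectives. They also proved fixed-parameter tractability in $t$, with the largest priority as a further parameter for parity.

Bruyère, Fievet, Raskin and Tamines [2] extended these results to safety, Boolean Büchi, Muller, Streett and Rabin objectives. They proved NP-completeness for Büchi objectives. For co-Büchi objectives they showed that SPS is **NP-hard and in NEXPTIME**. This is the only gap in their classification, and to my knowledge it has remained open.

The parameterized algorithms of both papers solve a zero-sum Challenger–Prover game; [2] uses a faster solver for it. As defined in [1], this game has a vertex for every antichain of payoffs together with every pair of its subsets. Disjoint pairs within the middle layer alone give $4^{N(t+1)}=(16-o(1))^N$ vertices. I know of no previous matching lower bound in terms of $t$.

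### New results

**Theorem A.** SPS is NEXPTIME-complete for co-Büchi objectives.

This yields a dichotomy. Restrict priorities to a fixed set $I$ containing both an even and an odd number. If some odd member of $I$ is smaller than some even member, SPS is NEXPTIME-complete. Otherwise the objectives are exactly the Büchi objectives, and SPS is NP-complete by [2].

**Theorem B.** For parity objectives with priorities in $\{0,\dots,d\}$, $d\ge1$, SPS can be solved in deterministic time
$$(3+o(1))^{N}\,(t+1)^{O(td)}\,n^{O(1)}.$$
For reachability, safety, Büchi and co-Büchi objectives, and for every fixed $d$, the time is $(3+o(1))^Nn^{O(1)}$. Here $o(1)$ refers to $t\to\infty$, and the exponent of $n$ is an absolute constant.

**Theorem C.** The following hold for each of reachability, safety, Büchi and co-Büchi objectives, even on arenas whose only cycles are self-loops at sinks.

1. If SPS can be solved in time $2^{o(N)}n^{O(1)}$, then FPT = W[P].
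2. If SPS can be solved in time $(2-\varepsilon)^Nn^{O(1)}$ for some $\varepsilon>0$, then satisfiability of arbitrary Boolean circuits $C$ with $m$ inputs can be decided in time $(2-\varepsilon')^m|C|^{O(1)}$ for some $\varepsilon'>0$.

In item 1, the little-$o$ is effective, as is usual in parameterized complexity. Neither item uses the Exponential Time Hypothesis, which recent preprints report to be false [17]. The optimal base of the exponential is not determined here: a gap between 2 and 3 remains.

**Theorem D.** For parity objectives with unbounded priorities, SPS is NP-complete for $t=1$ and PSPACE-complete for every fixed $t\ge2$.

In particular, the parameter $d$ cannot be dropped from Theorem B unless P = NP.

## 2. Co-Büchi objectives: proof of Theorem A

Membership follows from the NEXPTIME upper bound for parity objectives in [1].

For hardness we reuse two ideas of [1]. Exponentially many histories give the leader exponentially many independent choices, and auxiliary won plays dominate ill-formed lost plays. The reduction in [1] also uses payoffs to check a formula on the leader's choices, and does so with three priorities. We avoid that check by passing through a three-part hitting problem in which every choice of the leader is legal. The encoding in three blocks is in the spirit of [4].

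### A hitting problem

We reduce from Succinct 3SAT, which is NEXPTIME-complete [16]. The input is a circuit describing a 3-CNF formula $F$ with $2^s$ variables. Literals are strings in $L=\{0,1\}^{s+1}$, and the negation $\bar a$ of $a$ is obtained by flipping the last bit. The circuit maps each clause index to a triple in $L^3$. The question is whether $F$ is satisfiable.

Let $R\subseteq L^3$ consist of the clauses of $F$ and all triples $(a_1,a_2,a_3)$ such that $a_j=\bar a_i$ for some $i\ne j$. Say that $(H_1,H_2,H_3)$ *hits* $R$ if every triple in $R$ has $a_i\in H_i$ for some $i$.

**Lemma 1.** $F$ is satisfiable if and only if some sets $H_1,H_2,H_3\subseteq L$, each of size at most $2^s$, hit $R$.

*Proof.* Given a satisfying assignment, let each $H_i$ be the set of its $2^s$ true literals.

Conversely, suppose such sets hit $R$. Let $\{i,j,k\}=\{1,2,3\}$ and choose $c\in L\setminus H_k$. For each $a\in L$, the triple with $a,\bar a,c$ in positions $i,j,k$ belongs to $R$. Hence
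$$H_j\supseteq H_i^*:=\{\bar a:a\notin H_i\}.$$
Since $|H_i^*|\ge2^s\ge|H_j|$, equality holds. By symmetry, $H_j=H_i^*=H_k$ for every ordering $i,j,k$.

So the three sets equal a single set $H$ with $H=H^*$. This set contains exactly one literal of each complementary pair and meets every clause. ∎

By the standard translation of circuits to CNF, we can construct in polynomial time a CNF formula $\psi$, with nonempty clauses, such that:

- its variable set $Z$ contains disjoint blocks $X_1,X_2,X_3$ of $s+1$ variables each;
- the restrictions of its satisfying assignments to $(X_1,X_2,X_3)$ are exactly the triples in $R$.

The remaining variables hold a clause index and gate values.

### The game

The *colours* are the pairs $(z,0)$ and $(z,1)$ for $z\in Z$, and one further colour $\star$. We view a clause of $\psi$ as the set of colours corresponding to its literals. We view an assignment $\beta$ to a subset of $Z$ as the set of colours $(z,\beta(z))$.

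Each vertex has at most one colour. For every colour, including $\star$, the follower has the objective of seeing that colour only finitely often. The leader's objective is to see $\star$ only finitely often. All these objectives are co-Büchi.

Let $\mathrm{col}(\rho)$ be the set of colours seen infinitely often in $\rho$. Then
$$\rho'\text{ dominates }\rho\iff\mathrm{col}(\rho')\subsetneq\mathrm{col}(\rho).$$

The *ring* on nonempty colour sets $K_1,\dots,K_k$ has uncoloured vertices $u_1,\dots,u_k$ and is entered at $u_1$. For each $j$ and each $c\in K_j$, it has a new vertex of colour $c$, with an edge from $u_j$ and an edge to $u_{j+1}$, where $u_{k+1}=u_1$. A play that enters the ring stays there and sees some colour of each $K_j$ infinitely often.

At $v_0$ the follower chooses one of the following disjoint components.

- **The test ring.** This follower-owned ring is built on the sets $\{(z,0),(z,1)\}$ for $z\in Z$, the clauses of $\psi$, and $\{\star\}$.
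- **A conflict ring for each $z\in Z$.** This is the ring on the two sets $\{(z,0)\}$ and $\{(z,1)\}$. It offers no choices.
- **A selector for each $i\in\{1,2,3\}$.** It begins with a chain of $s$ uncoloured follower-owned diamonds, which has exactly $2^s$ paths. The chain leads to a leader-owned ring on the sets $\{(z,0),(z,1)\}$ for $z\in X_i$.

The game can be built in polynomial time. The lost plays are exactly the test plays. Test plays and conflict plays are consistent with every leader strategy.

### Correctness

Suppose $F$ is satisfiable, and let $H$ be the set of true literals of a satisfying assignment. In selector $i$, match the $2^s$ paths bijectively with $H$. After the path matched with $a$, the leader forever chooses the colours of the assignment $X_i:=a$.

Let $\rho$ be a test play. If $\mathrm{col}(\rho)$ contains both colours of some variable $z$, then the conflict play for $z$ dominates $\rho$. The inclusion is strict because of $\star$.

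Otherwise $\mathrm{col}(\rho)=\beta\cup\{\star\}$ for an assignment $\beta$ to all of $Z$. It meets every clause of $\psi$, so its restriction $(a_1,a_2,a_3)$ lies in $R$. Some $a_i$ belongs to $H$, and the corresponding play of selector $i$ dominates $\rho$. The strategy is therefore a solution.

Conversely, let $\sigma$ be a solution. Exactly $2^s$ $\sigma$-plays enter selector $i$. Let $H_i$ be the set of $a\in L$ such that, for one of these plays, $\mathrm{col}$ is exactly the assignment $X_i:=a$. Then $|H_i|\le2^s$.

Take $(a_1,a_2,a_3)\in R$ and extend it to a satisfying assignment $\beta$ of $\psi$. There is a test play $\rho$ with $\mathrm{col}(\rho)=\beta\cup\{\star\}$. It is lost, so some $\sigma$-play $\rho'$ has $\mathrm{col}(\rho')\subsetneq\beta\cup\{\star\}$.

The play $\rho'$ is not a test play, because each test play sees at least $|Z|+1$ colours infinitely often. It is not a conflict play, because $\beta$ contains only one colour of each variable. Hence it lies in some selector $i$.

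The set $\mathrm{col}(\rho')$ contains a colour of every variable in $X_i$, involves no other variable, and is contained in $\beta$. It therefore equals the assignment $X_i:=a_i$, so $a_i\in H_i$.

Thus $(H_1,H_2,H_3)$ hits $R$, and $F$ is satisfiable by Lemma 1. This proves Theorem A. ∎

## 3. The algorithm: proof of Theorem B

We use the witness-and-punishment view of [1], with two changes. We keep only an irredundant part of the Pareto front. We also separate the zero-sum punishment game from the search for witnesses.

For reachability and safety, first extend the arena by $t+1$ bits recording which of the given vertex sets have been visited. Histories correspond bijectively, all objectives become Büchi, and $n$ grows by a factor $2^{t+1}$. So we may assume that all objectives are parity objectives. These are prefix-independent, and we apply them to infinite paths starting at any vertex.

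### Irredundant certificates

For a family $P$ of subsets of $[t]$, put
$${\Downarrow}P=\{q:q\subsetneq p\text{ for some }p\in P\},\qquad 
\Phi_P=\Omega_0\cup\{\rho:\mathrm{pay}(\rho)\in{\Downarrow}P\}.$$

A *private set* of $p\in P$ is a proper subset of $p$ that is not a proper subset of any other member of $P$. Call $P$ *irredundant* if each member has a private set. The empty family is irredundant. Irredundant families are antichains, and their subfamilies are irredundant.

Say that $P$ *certifies* $\sigma$ if every $\sigma$-play lies in $\Phi_P$ and every $p\in P$ is the payoff of a $\sigma$-play.

**Lemma 2.** A strategy is a solution if and only if some irredundant family certifies it.

*Proof.* If $P$ certifies $\sigma$, each lost $\sigma$-play has its payoff in ${\Downarrow}P$ and so is dominated by a $\sigma$-play.

If $\sigma$ is a solution, the family of all payoffs of $\sigma$-plays certifies it. Take a minimal certifying family $P$. Removing a member without a private set would leave ${\Downarrow}P$ unchanged, so $P$ is irredundant. ∎

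### The zero-sum part

Let $U_P$ be the set of vertices from which the leader can enforce $\Phi_P$.

**Lemma 3.** $U_P$ can be computed in time $(t+1)^{O(td)}n^{O(1)}$.

*Proof.* We use a restricted form of the latest appearance record [11]. Let $c_i$ be the priority function of $\Omega_i$. Introduce $K=(t+1)(d+1)$ *tags* $(i,j)$, where $0\le i\le t$ and $0\le j\le d$. A vertex $v$ emits all tags $(i,j)$ with $j\ge c_i(v)$.

Call a set $S$ of tags *good* if every $m_i=\min\{j:(i,j)\in S\}$ exists, and either $m_0$ is even or $\{i\in[t]:m_i\text{ is even}\}\in{\Downarrow}P$. A path lies in $\Phi_P$ exactly when the set $I$ of tags it emits infinitely often is good.

A *record* is an ordering of the tags in which $(i,j+1)$ always precedes $(i,j)$. It is determined by its sequence of first coordinates, so there are at most $(t+1)^K$ records.

On reading $v$, move the emitted tags to the front, preserving the order among moved tags and among unmoved tags. The result is again a record. Let $h$ be the last position of an emitted tag before this move. Output priority $2(K-h)$ if the first $h$ tags formed a good set, and $2(K-h)+1$ otherwise.

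Along any path, the tags in $I$ eventually occupy the first $|I|$ positions forever. From then on $h\le|I|$. Moreover, $h=|I|$ infinitely often, since the tag in position $|I|$ stays there until it is emitted. So the least priority output infinitely often is even exactly when $I$ is good.

The product with the arena is therefore an equivalent parity game with at most $n(t+1)^K$ vertices and $2K$ priorities. Parity games with $M$ vertices and at most $\log_2M$ priorities are solvable in polynomial time [6]. Padding with $4^K$ isolated looping vertices gives the stated bound. ∎

### The witness part

**Lemma 4.** Given an irredundant $P$ and the set $U_P$, one can decide whether $P$ certifies some strategy in time $2^{|P|}2^{O(t)}n^{O(1)}$.

*Proof.* Write $U=U_P$. By prefix independence, a strategy enforcing $\Phi_P$ never leaves $U$. In particular, every follower vertex of $U$ has all its successors in $U$, and every leader vertex of $U$ has some successor in $U$. Let $G[U]$ be the induced arena.

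Call $W\subseteq P$ *realizable at* $v\in U$ if a single leader strategy in $G[U]$ admits, for each $p\in W$, a consistent won path from $v$ with payoff $p$. Call these paths *witnesses*. We claim that
$$P\text{ certifies some strategy}\iff v_0\in U\text{ and }P\text{ is realizable at }v_0.\tag{1}$$

A certified strategy stays in $U$. Its plays with payoff in $P$ are won, because $P\cap{\Downarrow}P=\emptyset$. This proves the forward direction.

For the converse, fix a realizing strategy and one witness for each $p\in P$. Follow this strategy while the history is a prefix of a witness. At the first history that is not such a prefix, the current vertex is in $U$; switch there to a strategy enforcing $\Phi_P$. All witnesses remain consistent. A play that switches lies in $\Phi_P$ by prefix independence. A play that never switches equals one of the finitely many witnesses, so it is won. This proves (1).

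**Computing the realizable sets.** Let $\mathcal R_0(v)$ contain $\emptyset$ and each singleton $\{p\}\subseteq P$ for which $G[U]$ has a won path from $v$ with payoff $p$. Each test asks for a path satisfying a conjunction of $t+1$ parity conditions. This is a Streett emptiness test and takes polynomial time [10].

Let $u_1,\dots,u_k$ be the successors of $v$ in $U$. Obtain $\mathcal R_{j+1}(v)$ from $\mathcal R_j(v)$ by adding:

- all members of $\mathcal R_j(u_1),\dots,\mathcal R_j(u_k)$, if $v$ belongs to the leader;
- all unions $W_1\cup\dots\cup W_k$ with $W_i\in\mathcal R_j(u_i)$, if $v$ belongs to the follower.

Every set obtained is realizable, because strategies used after different successors can be combined. Also, $\mathcal R_j(u)\subseteq\mathcal R_{j+1}(v)$ for every edge $(v,u)$ of $G[U]$, because each family contains $\emptyset$.

Conversely, we show by induction on $w\ge1$ that a set $W$ of size $w$ realizable at $v$ belongs to $\mathcal R_{(w-1)n}(v)$. The case $w=1$ holds by definition.

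For $w\ge2$, choose one witness for each member of $W$. These paths are distinct and consistent with one strategy, so their longest common prefix ends at a follower vertex $x$. Their next vertices partition $W$ into smaller sets, each realizable at the corresponding successor of $x$. By induction, $W\in\mathcal R_{(w-2)n+1}(x)$. There is a path from $v$ to $x$ in $G[U]$ of length at most $n-1$, so $W\in\mathcal R_{(w-1)n}(v)$.

Thus $n|P|$ rounds suffice. In each round we combine families two at a time using the covering product of [5]. For a function $f$ on subsets of $P$, let $\hat f(W)=\sum_{X\subseteq W}f(X)$. If $f,g$ are the indicator functions of two families, then $\hat f\hat g$ is the transform of the function counting pairs with a given union. The transform and its inverse take $O(|P|2^{|P|})$ operations on integers of $O(|P|)$ bits. Since $|P|\le2^t$, the time bound follows. ∎

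The next section proves the following estimate.

**Proposition 5.** $\displaystyle\sum_{P\text{ irredundant}}2^{|P|}\le3^{(1+o(1))N}$.

*Proof of Theorem B.* Irredundance passes to subfamilies. Hence a depth-first search that adds sets in a fixed order lists all irredundant families in time $2^{O(t)}$ per family. Apply Lemmas 3 and 4 to each family, and accept if one of them certifies a strategy.

Lemma 2 gives correctness, and Proposition 5 gives the running time. For fixed $d$, the factor $(t+1)^{O(td)}$ is $2^{o(N)}$. ∎

## 4. Counting irredundant families

We follow the plan that Ilinca and Kahn [14] used to count maximal antichains: confine the object to one of a few small containers, then count inside each container. Here the objects will be induced matchings.

**Lemma 6.** There is a collection $\mathcal C$ of $2^{o(N)}$ families of subsets of $[t]$, each of size at most $(2+o(1))N$, with the following property. If each member of a family $S\subseteq2^{[t]}$ is comparable under inclusion with at most one other member, then $S$ is contained in some $C\in\mathcal C$.

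*Proof.* Assume $t$ is large and put $\Delta=t^{3/4}$. Call $x\subseteq[t]$ *central* if $t/3\le|x|\le2t/3$. By Hoeffding's inequality, at most $2^{t+1}e^{-t/18}=o(N)$ sets are not central.

First let $\mathcal F$ be a family of central sets, each comparable with at most $\Delta$ others in $\mathcal F$. A uniformly random maximal chain contains a given $x\in\mathcal F$ with probability $1/\binom t{|x|}\ge1/(2N)$.

Conditioned on this event, the chain contains a given central $y\subsetneq x$ with probability $1/\binom{|x|}{|y|}\le1/|x|\le3/t$. By complementation, the same bound holds for central $y\supsetneq x$. So $x$ is the only member of $\mathcal F$ on the chain with probability at least $(1-3\Delta/t)/(2N)$. These events are disjoint for different $x$, whence
$$|\mathcal F|\le\frac{2N}{1-3\Delta/t}=(2+o(1))N.\tag{2}$$

Now apply the Kleitman–Winston procedure [15] to $S$. Fix a linear order on the subsets of $[t]$. Start with $T=\emptyset$ and with $\mathcal F$ the family of all central sets. While some $x\in\mathcal F$ is comparable with more than $\Delta$ other members of $\mathcal F$, take the first such $x$ and do the following.

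- If $x\notin S$, delete $x$ from $\mathcal F$.
- If $x\in S$, add $x$ to $T$, and delete from $\mathcal F$ both $x$ and all sets comparable with it.

At the end, $|T|\le2^t/\Delta$ and $\mathcal F$ satisfies (2). The final $\mathcal F$ is determined by the final $T$, since the procedure can be replayed with the test $x\in T$ in place of $x\in S$.

Let $T'$ consist of the members of $S\setminus T$ comparable with a member of $T$. The hypothesis on $S$ gives $|T'|\le|T|$. Then $S$ is contained in
$$C=\mathcal F\cup T\cup T'\cup\{\text{non-central sets}\}.$$
Since $N=\Theta(2^t/\sqrt t)$, this family has size at most $(2+o(1))N$. It is determined by $(T,T')$, and the number of such pairs is at most
$$(e\Delta)^{2\cdot2^t/\Delta}=2^{O(Nt^{-1/4}\log t)}=2^{o(N)}.\qquad∎$$

A matching in a graph is *induced* if its endpoints span no other edges. Let $\mu(H)=\sum_M2^{|M|}$, summed over all induced matchings of $H$, including the empty one. The next lemma is a weighted analogue of the Hujter–Tuza bound for maximal independent sets [12].

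**Lemma 7.** Every triangle-free graph $H$ on $m$ vertices satisfies $\mu(H)\le3^{m/2}$.

*Proof.* Put $r=3^{-1/2}$ and $z(H)=r^m\mu(H)$. We prove two statements by induction on $m$:

- $z(H)\le1$;
- $z(H)\le5r^3$ if some vertex of degree 2 is adjacent to a leaf.

Note that $5r^3<1$, and that $kr^k$ is decreasing for integers $k\ge2$. The case $m=0$ is trivial.

Fix a vertex $u$. An induced matching either avoids $u$ or contains an edge $uw$. In the second case, its other edges avoid the neighbourhoods of $u$ and $w$. These neighbourhoods are disjoint, and together they include $u$ and $w$. By induction,
$$z(H)\le r\,z(H-u)+2\sum_{w\sim u}r^{\deg u+\deg w}.\tag{3}$$
Each isolated vertex contributes a factor $r$ to $z$.

*Case 1: $H$ has a leaf.* Let $u$ be any vertex adjacent to a leaf. Suppose it has degree $k$ and $\ell\ge1$ leaf neighbours. These are isolated in $H-u$, so (3) gives
$$z(H)\le r^{\ell+1}+2\ell r^{k+1}+2(k-\ell)r^{k+2}\le r^2+2kr^{k+1}.$$
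The last expression equals 1 for $k=1$ and $k=3$, and is smaller for $k>3$. For $k=2$, the middle expression is $5r^3$ if $\ell=2$, and $5/9+2r^3\le5r^3$ if $\ell=1$. This also proves the second statement.

*Case 2: $H$ has an isolated vertex $u$.* Then $z(H)=r\,z(H-u)\le1$.

*Case 3: all degrees are at least 2, and some $u$ has degree $k\ge3$.* By (3),
$$z(H)\le r+2kr^{k+2}\le r+6r^5=5r^3<1.$$

*Case 4: $H$ is 2-regular.* Its cycles have length at least 4. For any $u$, the graph $H-u$ therefore has a vertex of degree 2 adjacent to a leaf. By (3), $z(H)\le5r^4+4r^4=1$. ∎

*Proof of Proposition 5.* Let $P$ be irredundant. Enlarging a private set of $p$ to another proper subset of $p$ keeps it private. So each $p\in P$ has a private set $q_p$ of size $|p|-1$.

For $p'\in P\setminus\{p\}$ we have $q_p\not\subseteq p'$. Indeed, proper inclusion contradicts privacy, and equality contradicts the fact that $P$ is an antichain.

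Suppose $x\in\{q_p,p\}$, $y\in\{q_{p'},p'\}$ and $x\subseteq y$. Then $q_p\subseteq p'$, so $p=p'$. Hence the $2|P|$ sets $p,q_p$ are distinct, and the only comparable pairs among them are the pairs $\{q_p,p\}$.

By Lemma 6, all these sets lie in one $C\in\mathcal C$. Let $Q[C]$ be the subgraph of the hypercube induced by $C$; it is bipartite. The pairs $\{q_p,p\}$ form an induced matching of $Q[C]$ of size $|P|$, and this matching determines $P$. By Lemma 7,
$$\sum_P2^{|P|}\le\sum_{C\in\mathcal C}\mu(Q[C])\le2^{o(N)}\,3^{(1+o(1))N}=3^{(1+o(1))N}.\qquad∎$$

The estimate is sharp. The $N$ sets $q\cup\{t\}$, with $q$ in a middle layer of $2^{[t-1]}$, form an irredundant family. Its subfamilies contribute $3^N$ to the sum.

## 5. Lower bounds: proof of Theorem C

The reduction encodes blocks of variables by sets of equal size, as in [8].

**Lemma 8.** Fix positive integers $b,c$ with $\binom c{\lfloor c/2\rfloor}\ge2^b$. Let $C$ be a circuit with $bk$ inputs, and suppose $N(t)\ge ck$. In time polynomial in $|C|$ and $t$, one can build a game with $t$ follower objectives that has a solution if and only if $C$ is satisfiable. Its only cycles are self-loops at sinks, and its objectives can be of any of the four types in Theorem C.

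*Proof.* Assume that $C$ consists of AND and OR gates over literals. Split its inputs into $k$ blocks of $b$ variables. For each block $j$, assign to the strings $\alpha\in\{0,1\}^b$ distinct sets $E_j(\alpha)\subseteq\{j\}\times[c]$ of size $\lfloor c/2\rfloor$.

For $e\in[k]\times[c]$, choose distinct sets $q_e\subseteq[t-1]$ of size $\lfloor(t-1)/2\rfloor$. Create a lost sink $\mathrm{lose}_e$ with payoff $q_e$, and a won sink $\mathrm{win}_e$ with payoff $q_e\cup\{t\}$. A play ending in $\mathrm{lose}_e$ is dominated exactly by the plays ending in $\mathrm{win}_e$.

The other vertices are as follows.

| Vertex | Owner | Successors |
|---|---|---|
| $v_0$ | follower | $B_1,\dots,B_k$ and the output gate |
| $B_j$ | leader | all $\mathrm{Give}(j,\alpha)$ |
| $\mathrm{Give}(j,\alpha)$ | follower | $\mathrm{win}_e$ for $e\in E_j(\alpha)$ |
| AND gate | follower | its inputs |
| OR gate | leader | its inputs |
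| literal in block $j$ | leader | $\mathrm{Ask}(j,\alpha)$ for each $\alpha$ making it true |
| $\mathrm{Ask}(j,\alpha)$ | follower | $\mathrm{lose}_e$ for $e\in E_j(\alpha)$ |

Every play ends in a sink, so each of the four objective types can express the prescribed outcomes.

Each $B_j$ is reached by a unique history. A strategy $\sigma$ therefore chooses a single string $\alpha_j$ there. It is a solution exactly when every $\mathrm{Ask}(j,\alpha)$ reachable under $\sigma$ satisfies $E_j(\alpha)\subseteq E_j(\alpha_j)$, that is, $\alpha=\alpha_j$.

If this holds, every reachable literal is true under the assignment $(\alpha_1,\dots,\alpha_k)$. By induction, every reachable gate is true, including the output.

Conversely, given a satisfying assignment, the leader follows it at the vertices $B_j$ and at literals, and chooses a true input at each true OR gate. This strategy is a solution. ∎

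*Proof of item 1.* Given a circuit with $m$ inputs, apply Lemma 8 with $b=1$, $c=2$ and the least $t$ such that $N(t)\ge2m$. Then $N(t)<4m$. The assumed algorithm thus decides circuit satisfiability in time $2^{o(m)}|C|^{O(1)}$.

Such an algorithm implies FPT = W[P] [3]. Indeed, the W[P]-complete problem of finding a satisfying assignment of weight $k$ for a circuit of size $s$ reduces to satisfiability of a polynomial-size circuit with $k\lceil\log_2s\rceil$ inputs. Finally, $2^{o(k\log s)}\le f(k)\,s$ for a computable $f$. ∎

*Proof of item 2.* Suppose SPS can be solved in time $2^{\gamma N}n^{O(1)}$ with $0<\gamma<1$. Since $\log_2\binom c{\lfloor c/2\rfloor}\sim c$, we can fix $b,c$ as in Lemma 8 with $\theta:=\gamma c/b<1$.

Given a circuit with $m$ inputs, take the largest $t$ such that $m':=b\lfloor N(t)/c\rfloor\le m$. From $N(t+1)\le2N(t)$ we get $m'\ge m/2-b$. Also $N(t)\le cm'/b+c$.

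Try all values of $m-m'$ of the inputs, and apply Lemma 8 to each resulting circuit. The total time is
$$2^{m-m'}\,2^{\theta m'}\,|C|^{O(1)}\le2^{(1+\theta)m/2}\,|C|^{O(1)}.\qquad∎$$

## 6. A fixed number of objectives: proof of Theorem D

### Upper bounds

For fixed $t$ there are constantly many families $P$. Each $\Phi_P$ is described by a polynomial-size Boolean formula over statements "vertex $v$ is visited infinitely often". Zero-sum games with such Emerson–Lei conditions are solvable in PSPACE [13]. Once $U_P$ is known, Lemma 4 takes polynomial time. By Lemma 2, SPS is in PSPACE.

For $t=1$, the irredundant families are $\emptyset$ and $P_1=\{\{1\}\}$. The corresponding conditions are $\Omega_0$ and the union of $\Omega_0$ with the complement of $\Omega_1$. Both are Rabin conditions of polynomial size, so membership in their winning regions is in NP [9].

By (1), a solution exists exactly when $v_0\in U_\emptyset$, or some won play with payoff $\{1\}$ stays in $U_{P_1}$. For the second alternative, guess the vertex set of the play and certify that each of its vertices is in $U_{P_1}$. Then test in polynomial time for such a play inside that set [10]. Hence SPS is in NP.

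### Lower bounds

We adapt the QBF game of Hunter and Dawar [13], combined with the encoding of literals by two parity conditions from [7]. Let $Q_1x_1\cdots Q_mx_m\,\varphi$ be a quantified Boolean formula, where $\varphi$ is a nonempty conjunction of nonempty clauses.

At $v_0$ the follower moves to a sink or to a hub. At the hub he chooses a clause. The leader then chooses a literal of that clause, and the play returns to the hub.

We take $t=2$. The sink has priorities $(c_0,c_1,c_2)=(0,0,1)$, so its play is won with payoff $\{1\}$. The hub, the clauses and $v_0$ have priority $4m+3$ in all three objectives. A literal of $x_i$ has priority $4i$ plus the following offset.

| Literal | $c_0$ | $c_1$ | $c_2$ |
|---|---|---|---|
| $x_i$, existential | 2 | 0 | 1 |
| $\neg x_i$, existential | 1 | 1 | 1 |
| $x_i$, universal | 1 | 2 | 1 |
| $\neg x_i$, universal | 1 | 1 | 2 |

For a play through the hub, its *leading variable* is the variable $x_i$ of least index that has a literal visited infinitely often. The outcome depends only on which literals of this variable recur.

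| Leading variable | only $x_i$ | only $\neg x_i$ | both |
|---|---|---|---|
| existential | won, $\{1\}$ | lost, $\emptyset$ | lost, $\{1\}$ |
| universal | lost, $\{1\}$ | lost, $\{2\}$ | lost, $\emptyset$ |

No play has payoff $\{1,2\}$, and the sink play is consistent with every strategy. So a $\sigma$-play is dominated by another $\sigma$-play exactly when its payoff is empty. Consequently, $\sigma$ is a solution if and only if every $\sigma$-play through the hub satisfies:

> $(*)$ If the leading variable is existential, exactly one of its literals recurs. If it is universal, both recur.

**Suppose the formula is true.** Fix Skolem functions giving each existential variable in terms of the earlier universal variables. The leader stores values for the universal variables, initially arbitrary. Together with the Skolem functions, these determine an assignment satisfying $\varphi$. At each clause he chooses a currently true literal. If its variable is universal, he then flips the stored value of that variable.

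Successive visits to a universal variable alternate between its two literals. If the leading variable is existential, all earlier universal values eventually stop changing, and therefore so does its value. In both cases $(*)$ holds, so this strategy is a solution.

**Suppose the formula is false.** Fix functions giving each universal variable in terms of the earlier existential variables, such that $\varphi$ is always falsified. Let $\sigma$ be any leader strategy. The follower stores values for the existential variables and always chooses a currently false clause. The leader must then choose a false literal. If its variable is existential, the follower flips its stored value.

Now successive visits to an existential variable alternate between its two literals. If the leading variable is universal, its value eventually stops changing, so only one of its literals recurs. The resulting $\sigma$-play violates $(*)$, and $\sigma$ is not a solution.

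This proves PSPACE-hardness for $t=2$. For larger $t$, add objectives that are never satisfied.

Finally, if all variables are existential, no play satisfies $\Omega_2$. Dropping that objective gives a reduction from SAT with $t=1$. This completes the proof of Theorem D. ∎
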